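\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Pl}{\mathbf P^1}
\newcommand{\Ap}{\mathbf A^{2}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Self-compressions of binary polyhedral groups]{Self-compressions of binary polyhedral groups: an elementary proof of Popov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Popov's theorem on homogeneous self-compressions of binary polyhedral groups. A single explicit formula provides the required maps. The same argument determines all the degrees in which such maps exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic zero. The Cremona group ${\rm Cr}_1$ of rank $1$ over $k$ is the group ${\rm PSL}_2={\rm Aut}(\Pl)$. Each of its finite subgroups $G$ has a preimage $\tG$ in ${\rm SL}_2$, called the binary group, which acts linearly on the plane $\Ap$. A homogeneous polynomial self-map of $\Ap$ commuting with $\tG$ induces a self-map of $\Pl$ commuting with $G$. If the latter has degree at least $2$, it is called a nontrivial self-compression of $G$.

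V.\,L.\;Popov \cite[Thm.\;2.1]{Po18} attached a power series to each nontrivial $G$ and proved that every exponent occurring in it is the degree of a self-map of $\Ap$ that induces a nontrivial self-compression. His proof compares the dimensions of subvarieties of a Grassmannian. It obtains these dimensions from the McKay correspondence and from Springer's formulas for the Poincar\'e series of isotypic components of $k[\Ap]$. We know of no other proof of the full statement in the literature.

\subsection{}
In Section \ref{main} we deduce this theorem from two lemmas of a few lines each. The first recognizes an invariant binary form from the multiplicities of its zeros, by inspecting one monomial. The second shows that, for an invariant form $F$ with at least three distinct zeros in $\Pl$, the map
\[
v\mapsto F(v)\sum_{u}\frac{u}{\det(u,v)}
\]
has the required properties; here $u$ runs over vectors representing the distinct zeros of $F$. Beyond linear algebra, we use only the description of the groups named in the theorem, mainly their numbers of rotation axes. No character theory, Poincar\'e series, dimension count, or list of fundamental invariants is needed.

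\subsection{}
In Section \ref{sharp}, which is not needed for Section \ref{main}, the same two lemmas give a necessary and sufficient condition on the degree (Theorem \ref{crit}). Neither this condition nor its proof refers to the classification of finite subgroups of ${\rm Cr}_1$. It follows that Popov's list of degrees is complete for the tetrahedral, octahedral, and icosahedral groups, and can be enlarged for the cyclic and dihedral ones (Corollary \ref{list}).

\subsection{}
The ingredients have a long history. Producing equivariant maps from invariant forms is an idea of F.\;Klein \cite{Kl84}, developed by P.\;Doyle and C.\;McMullen \cite[\S5]{DM89}. For a form without multiple zeros, our map is Klein's map written in partial fractions (see Subsection \ref{rem}), and its degree is known \cite{HS11}. The equivariant rational map of degree $-1$ given by the above sum appears, as a logarithmic derivative, in the work of V.\;Knibbeler \cite[\S3.2]{Kn25}. Lemma \ref{inv} and congruence \eqref{cong} amount to a version of his description of invariant forms \cite[Thm.\;1.1]{Kn25}, whose proof uses properties of characters checked case by case. We argue instead with a single coefficient, a device also used in \cite[\S\S2--3]{MSW14}.

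The mere existence of a nontrivial self-compression of $G$ also follows from the formulas of M.\;Garcia-Armas \cite{GA16}, and from the construction of equivariant maps with a prescribed set of fixed points in \cite[Cor.\;4.4]{BFP13}. The degrees of the self-maps of $\Pl$ commuting with $G$ are studied in \cite{MSW14}. That is a different problem: there the two components of a map must be coprime, while its lift to $\Ap$ need commute with $\tG$ only up to scalars.

What is offered here as new is the short route to Popov's theorem and the exact set of degrees.

\subsection{Notations and conventions}\

$x,y$ are linear coordinates on $\Ap$, and ``form'' means a nonzero homogeneous polynomial in $x,y$. Zeros of forms are taken in $\Pl$.

$m_p(F)$ is the multiplicity of a point $p\in\Pl$ as a zero of a form $F$.

$u_p\in\Ap$ is a fixed nonzero vector representing $p$.

$l_p(v):=\det(u_p,v)$; this is a linear form whose zero is $p$.

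$G_p$ is the stabilizer of $p$ in $G$, and $e_p:=|G_p|$.

$j\bmod e$ is the least nonnegative residue of $j$ modulo $e$.

\section{Compressing binary polyhedral groups}\label{main}

\subsection{Terminology}
A {\it self-compression} of a finite group acting faithfully on an irreducible variety is a dominant equivariant rational self-map of that variety. It is {\it nontrivial} if it is not birational. On $\Pl$, this means that its degree is at least $2$.

A self-compression $\Phi=(\Phi_1,\Phi_2)$ of the group $\tG$ acting on $\Ap$ is {\it polynomial homogeneous of degree $d$} if $\Phi_1,\Phi_2$ are forms of degree $d$. Its {\it descent} is the self-compression $(\Phi_1:\Phi_2)\colon\Pl\to\Pl$ of $G$. For brevity, we call an integer $d$ {\it admissible} for $G$ if $\tG$ has a polynomial homogeneous self-compression of degree $d$ with nontrivial descent.

\subsection{Formulation of the result}

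\begin{theorem}[{\cite[Thm.\;2.1]{Po18}}]\label{popov}
For a nontrivial finite subgroup $G$ of ${\rm Cr}_1$, define the series $S_G(t)=\sum_{n\geqslant0}s_nt^n$ as follows.
\begin{enumerate}
\item[\rm(a)] For the tetrahedral, octahedral, and icosahedral groups, put $a=3$, $4$, and $6$ respectively, and
\[
S_G(t)=t^{2a-1}(1+t^{4a-6})\sum_{n\geqslant0}t^{2na}\sum_{n\geqslant0}t^{(4a-4)n}
+t^{4a-5}\sum_{n\geqslant0}t^{(4a-4)n}.
\]
\item[\rm(b)] For a dihedral group of order $2\ell\geqslant4$ or a cyclic group of order $\ell\geqslant2$, put
\[
S_G(t)=\sum_{n\geqslant0}t^{2\ell(n+1)-1}.
\]
\end{enumerate}
Then every $d$ with $s_d\neq0$ is admissible for $G$.
\end{theorem}

Subsection \ref{aux} contains the two lemmas, and Subsection \ref{pf} deduces the theorem from them.

\subsection{Auxiliary statements}\label{aux}
Every $g\in\tG$ has finite order and is therefore diagonalizable. So every nonidentity element of $G$ fixes exactly two points of $\Pl$. If $g$ fixes $p$, then in suitable coordinates
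\begin{equation}\label{diag}
p=(1:0),\qquad g(x,y)=(\zeta x,\zeta^{-1}y).
\end{equation}
The homomorphism $G_p\to k^\times$, $\pm g\mapsto\zeta^2$, is injective. Hence it identifies $G_p$ with the cyclic group of all $e_p$th roots of $1$.

\begin{lemma}\label{inv}
Let $F$ be a form of degree $2j$ such that the function $p\mapsto m_p(F)$ is constant on $G$-orbits. Then $F$ is $\tG$-invariant if and only if
\[
m_p(F)\equiv j\pmod{e_p}\quad\text{for all }p\in\Pl.
\]
\end{lemma}

\begin{proof}
For $g\in\tG$, the forms $F\circ g$ and $F$ have the same zeros with the same multiplicities, so $F\circ g=cF$ with $c\in k^\times$. Let $g$ fix $p$, and put $m=m_p(F)$. In the coordinates \eqref{diag}, the monomial $x^{2j-m}y^m$ occurs in $F$, whence $c=(\zeta^2)^{j-m}$. Thus $F$ is preserved by all the elements fixing $p$ if and only if $e_p$ divides $j-m$. It remains to note that every $g$ fixes some point.
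\end{proof}

\begin{lemma}\label{map}
Let $F$ be a $\tG$-invariant form of degree $d+1$ whose set of zeros $\Omega$ consists of $r\geqslant3$ points. Then
\begin{equation}\label{formula}
\Phi(v):=F(v)\sum_{p\in\Omega}\frac{u_p}{l_p(v)}
\end{equation}
is a polynomial homogeneous self-compression of $\tG$ of degree $d$, and its descent has degree $r-1$. In particular, $d$ is admissible.
\end{lemma}

\begin{proof}
Each $l_p$, $p\in\Omega$, divides $F$, so $\Phi$ is polynomial and homogeneous of degree $d$. The expression $u/\!\det(u,v)$ is unchanged when $u$ is rescaled, and every $g\in\tG$ permutes $\Omega$. Therefore
\[
\Phi(gv)=F(gv)\sum_{p\in\Omega}\frac{gu_p}{\det(gu_p,gv)}=g\,\Phi(v).
\]

Dividing $\Phi$ by the form $F/\prod_{q\in\Omega}l_q$, we obtain the map
\[
\Psi(v)=\sum_{p\in\Omega}\Big(\prod_{q\in\Omega\setminus\{p\}}l_q(v)\Big)u_p
\]
of degree $r-1$. It vanishes at no $v\neq0$. Indeed, if $v$ represents a point of $\Omega$, then exactly one summand is nonzero. Otherwise,
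\[
\det(\Psi(v),v)=r\prod_{q\in\Omega}l_q(v)\neq0.
\]
Hence $(\Phi_1:\Phi_2)=(\Psi_1:\Psi_2)$ is a self-map of $\Pl$ of degree $r-1\geqslant2$. Since this map is nonconstant and $\Phi(tv)=t^d\Phi(v)$, the image of $\Phi$ contains infinitely many lines. So $\Phi$ is dominant.
\end{proof}

\subsection{Proof of Theorem \ref{popov}}\label{pf}
Let $s_d\neq0$. By Lemma \ref{map}, it suffices to find an invariant form of degree $d+1$ with at least three distinct zeros.

(a) Multiplying out the definition of $S_G$ gives
\begin{equation}\label{expand}
tS_G(t)=\sum t^{\,2a\alpha+(4a-4)\beta+(6a-6)\varepsilon},
\end{equation}
where the sum is over the nonzero integer triples with $\alpha,\beta\geqslant0$ and $\varepsilon\in\{0,1\}$. Since invariant forms can be multiplied, we need only treat $d+1=2a$, $4a-4$, and $6a-6$.

For $e\geqslant2$, let $P_e$ be the product of the $l_p$ over all points $p$ with $e_p=e$. Its degree $n_e$ is twice the number of rotation axes of order $e$ of the polyhedron.\footnote{This holds over any $k$ as above. By the beginning of Subsection \ref{aux}, the nontrivial stabilizers are exactly the maximal cyclic subgroups of $G$, and each of them fixes two points. So $n_e$ depends only on the abstract group $G$.} Consider the following forms:
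\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l|l}
G& e& n_e& 2a,\ 4a-4,\ 6a-6&\text{forms}\\ \hline
\text{tetrahedral}&2,\ 3&6,\ 8&6,\ 8,\ 12&P_2,\ P_3,\ P_2^2\\
\text{octahedral}&2,\ 3,\ 4&12,\ 8,\ 6&8,\ 12,\ 18&P_3,\ P_4^2,\ P_2P_4\\
\text{icosahedral}&2,\ 3,\ 5&30,\ 20,\ 12&12,\ 20,\ 30&P_5,\ P_3,\ P_2
\end{array}
\]
They have the degrees listed in the fourth column, and each has at least six distinct zeros. In each form, and for each $e$ in its row, the exponent of $P_e$ is congruent modulo $e$ to half the degree of the form. (For $P_2P_4$, say, the residues of $9$ modulo $2,3,4$ are $1,0,1$.) By Lemma \ref{inv}, all these forms are invariant.

(b) In suitable coordinates, $\tG$ lies in the group generated by the maps $(x,y)\mapsto(y,-x)$ and $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$ with $\zeta^{2\ell}=1$. Since $2\ell$ divides $d+1$, the form $x^{d+1}+y^{d+1}$ is invariant. It has $d+1\geqslant4$ distinct zeros. \qed

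\subsection{Remarks about the proof}\label{rem}\

(a) The proof involves no generic choices. For each $d$ in Theorem \ref{popov}, the required map is \eqref{formula}, where $F$ is a product of forms from the table, or $F=x^{d+1}+y^{d+1}$.

(b) We have $u_p=(\partial l_p/\partial y,-\partial l_p/\partial x)$. Hence $\Psi$ is Klein's map $(\partial P/\partial y,-\partial P/\partial x)$ of the form $P=\prod_{p\in\Omega}l_p$. For example, in Klein's coordinates the icosahedral form $P_5$ is proportional to $xy(x^{10}+11x^5y^5-y^{10})$, which gives
\[
(x^{11}+66x^6y^5-11xy^{10},\;-11x^{10}y-66x^5y^6+y^{11}).
\]
This is the formula of \cite{GA16} discussed in \cite[Rem.\;2.3]{Po18}.

\section{The set of admissible degrees}\label{sharp}

\subsection{A criterion}
In this section, sums over $p$ run over all of $\Pl$. They are finite, because $e_p=1$ for all but finitely many $p$.

\begin{theorem}\label{crit}
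Let $G$ be a nontrivial finite subgroup of ${\rm Cr}_1$. An integer $d$ is admissible for $G$ if and only if $d=2j-1$ for an integer $j$ such that
\begin{enumerate}
\item[\rm(i)] $j\geqslant e_p$ for all $p\in\Pl$;
\item[\rm(ii)] $\sum_p(j\bmod e_p)\leqslant2j$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Sufficiency.} Counting the pairs formed by a nonidentity element of $G$ and one of its fixed points gives $\sum_p(e_p-1)=2|G|-2$. The integer $(j\bmod e_p)+j(e_p-1)$ is divisible by $e_p$ and is constant on the orbit of $p$, which has $|G|/e_p$ points. So the sum of these integers over all $p$ is divisible by $|G|$, that is,
\begin{equation}\label{cong}
\sum_p(j\bmod e_p)\equiv2j\pmod{|G|}.
\end{equation}
By (ii), there is thus an integer $N\geqslant0$ such that
\begin{equation}\label{N}
2j=\sum_p(j\bmod e_p)+N|G|.
\end{equation}
Let $\Lambda$ be a union of $N$ distinct orbits with trivial stabilizers, and put
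\[
F:=\prod_p l_p^{\,j\bmod e_p}\prod_{q\in\Lambda}l_q .
\]
This form has degree $2j$, and it is invariant by Lemma \ref{inv}. Condition (i) implies $j\geqslant2$ and shows that every zero of $F$ has multiplicity less than $j$. Hence $F$ has at least three distinct zeros, and Lemma \ref{map} applies.

{\it Necessity.} Let $\Phi$ be a polynomial homogeneous self-compression of $\tG$ of degree $d$ with nontrivial descent. It commutes with $-{\rm id}$, so $d$ is odd, $d=2j-1$. The polynomial $F(v):=\det(\Phi(v),v)$ is invariant and homogeneous of degree $2j$. It is nonzero, because the descent is not the identity. By Lemma \ref{inv}, $m_p(F)\geqslant j\bmod e_p$ for all $p$, and summation gives (ii).

Suppose that $j<e_p$ for some $p$. Choose $g\in\tG$ and coordinates as in \eqref{diag}, with $\zeta^2$ of order $e_p$. The monomials of degree $d$ are $x^{j+i}y^{j-1-i}$ with $-j\leqslant i\leqslant j-1$, and composition with $g$ multiplies them by $\zeta^{2i+1}$. Since $\Phi_1\circ g=\zeta\Phi_1$, such a monomial can occur in $\Phi_1$ only if $e_p$ divides $i$, that is, only if $i=0$. So $\Phi_1=c_1x^jy^{j-1}$ and, symmetrically, $\Phi_2=c_2x^{j-1}y^j$, where $c_1,c_2\in k^\times$. Then the descent $(c_1x:c_2y)$ is trivial. This contradiction proves (i).
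\end{proof}

\subsection{Application: comparison with Theorem \ref{popov}}

\begin{corollary}\label{list}\
\begin{enumerate}
\item[\rm(a)] For the tetrahedral, octahedral, and icosahedral groups, $d$ is admissible if and only if $s_d\neq0$.
\item[\rm(b)] For a dihedral group of order $2\ell\geqslant4$ or a cyclic group of order $\ell\geqslant2$, the admissible degrees are exactly the odd integers $d\geqslant2\ell-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $M$ be the additive monoid generated by $2a$, $4a-4$, and $6a-6$. Since $2(6a-6)=3(4a-4)$, formula \eqref{expand} shows that, for $d\geqslant0$, we have $s_d\neq0$ if and only if $d+1\in M$.

In view of Theorem \ref{popov}, it remains to show that $2j\in M$ whenever $2j-1$ is admissible. By Theorem \ref{crit} and \eqref{N},
\[
2j=\sum_e n_e\,(j\bmod e)+N|G|,\qquad N\geqslant0.
\]
Here $|G|=2a(a-1)$ lies in $M$. So does every $n_e$ in the table, except for $n_4$ in the octahedral case. In that case the terms with $e=2$ and $e=4$ add up to $0$, $18$, $12$, or $30$, and these numbers lie in $M$.

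(b) Condition (i) reads $j\geqslant\ell$. The sum in (ii) equals $2(j\bmod\ell)$ for the cyclic group and $2(j\bmod\ell)+2\ell\,(j\bmod2)$ for the dihedral group. If $j\geqslant\ell$, both are at most $2(j-\ell)+2\ell=2j$. Thus (i) implies (ii).
\end{proof}

\end{document}
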